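\documentclass[oneside,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Sharp inequalities for even functions]
{Sharp inequalities for even functions\\ on the discrete cube and in Gauss space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp inequality of Beckner type for even functions in Gauss space and show that
its extremals are the powers of the modulus of a linear form. We then transfer it, one
variable at a time, to the discrete cube. As an application we prove Kwapie\'n's conjecture
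on the best constant in the $L^p$--$L^q$ Kahane inequality for every real $p\ge6$ and every
$q$ such that $q-p$ is a positive even integer. For the other pairs $6\le p<q$ we determine
the constant up to the factor $\exp\{1/(4q(q-2))\}$.
\end{abstract}

\maketitle

\section{Introduction and the main theorem}

\subsection{Introduction}
This paper concerns the comparison of moments of random sums in normed spaces, and an
integral inequality for even functions which lies behind it. We begin with the notation
needed to state the problem.

Let $\varepsilon_1,\varepsilon_2,\dots$ be independent symmetric random signs. For a
standard Gaussian variable $g$ put $\gamma_p=(\E|g|^p)^{1/p}$. Kahane~\cite{KAHANE} proved
that for $0<p<q<\infty$ there is a constant $K$ such that
\begin{equation}\label{EQ.KAHANE}
\Big(\E\Big\|\sum_{j=1}^m\varepsilon_jy_j\Big\|^q\Big)^{1/q}\le
K\Big(\E\Big\|\sum_{j=1}^m\varepsilon_jy_j\Big\|^p\Big)^{1/p}
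\end{equation}
for all finite families of vectors $y_1,\dots,y_m$ in all normed spaces. Let $K_{p,q}$ be
the least such constant, and let $C_{p,q}$ be the least constant for real numbers $y_j$.
By the central limit theorem,
\begin{equation}\label{EQ.LOWER}
K_{p,q}\ge C_{p,q}\ge\gamma_q/\gamma_p .
\end{equation}
Kwapie\'n conjectured that $K_{p,q}=C_{p,q}$. The published cases that we know of are
collected in the following theorem.

\begin{theorem}[cf.~\cite{LO.STUDIA,KLO,O.POINCARE}]\label{TH.KNOWN}
If $0<p\le1$ and $p<q\le2$, then $K_{p,q}=C_{p,q}=2^{1/p-1/q}$. Moreover,
$K_{2,4}=C_{2,4}=3^{1/4}$.
\end{theorem}

For high moments, Oleszkiewicz~\cite{O.ISRAEL} found the asymptotic behaviour of $K_{p,q}$.
In the scalar case the equality $C_{p,q}=\gamma_q/\gamma_p$ is known for
$p=2$~\cite{HAAGERUP}, for $p=4$~\cite{BMNO}, and for even integers $p$ and $q$~\cite{NO}.
If the signs are replaced by Gaussian variables, the constant $\gamma_q/\gamma_p$ follows in
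every normed space from the theorem of Lata{\l}a and Oleszkiewicz on
dilations~\cite{LO.ANNALS}.

In the last section we prove the following result.

\begin{theorem}\label{TH.KAHANE}
Let $p\ge6$ be a real number and let $q-p$ be a positive even integer. Then
\begin{equation*}
K_{p,q}=C_{p,q}=\gamma_q/\gamma_p .
\end{equation*}
\end{theorem}

This settles the conjecture for these pairs, but not in full. For the remaining pairs with
$p\ge6$ we obtain only the estimate in Corollary~\ref{COR.ALL}.

The proof of Theorem~\ref{TH.KNOWN} rests on the fact that the Poincar\'e inequality
improves by the factor $2$ on even functions. Our main theorem places that fact in a
one--parameter family of sharp inequalities.

\subsection{Functions of signs and Gaussian variables}
For integers $m,n\ge0$ let
\begin{equation*}
X_{m,n}=\{-1,1\}^m\times\R^n,
\end{equation*}
equipped with the product of the uniform measure and the standard Gaussian measure. The
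symbols $\E$ and $\|\cdot\|_s$ refer to this measure. Functions are real--valued, and $f$ is
called even if $f(-\varepsilon,-x)=f(\varepsilon,x)$.

Let $\varepsilon^{(j)}$ be obtained from $\varepsilon$ by reversing the $j$-th sign. Put
\begin{equation*}
D_jf(\varepsilon,x)=\frac{f(\varepsilon,x)-f(\varepsilon^{(j)},x)}2,\qquad
\cE(f)=\sum_{j=1}^m\E(D_jf)^2+\E|\nabla_xf|^2 .
\end{equation*}
The Sobolev space $W(X_{m,n})$ consists of those $f\in L^2$ for which $\cE(f)<\infty$, the
gradient being taken in the weak sense. We always have $\cE(|f|)\le\cE(f)$.

On $X_{0,n}=\R^n$ the form $\cE$ is generated by the Ornstein--Uhlenbeck operator
$N=-\Delta+x\cdot\nabla$. We need three standard facts about it; see~\cite{BGL}.
First, the inclusion $W(X_{0,n})\subset L^2$ is compact, since the spectrum of $N$ consists
of the eigenvalues $0,1,2,\dots$, each of finite multiplicity. Second, if $f\in W(X_{0,n})$
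and $Nf\in L^2$, then the second derivatives of $f$ are in $L^2$, and hence so is
$x\cdot\nabla f=Nf+\Delta f$. Third, integration by parts gives
\begin{equation}\label{EQ.HOMOGENEOUS}
\E\,|x|^2u=(n+r)\,\E u,\qquad \E\,\Delta u=r\,\E u
\end{equation}
if $u$ is homogeneous of degree $r>0$ and smooth outside the origin. We use the second
formula only for $r>2$.

\subsection{The main result}
For $a>2$ we write throughout
\begin{equation*}
s=2-\frac2a,\qquad B_a=\frac{a(a-1)}{\gamma_{2a-2}^{\,2}} .
\end{equation*}
Thus $1<s<2$.

\begin{theorem}\label{TH.MAIN}
Let $a\ge4$. Every even $f\in W(X_{m,n})$ satisfies
\begin{equation}\label{INEQ.MAIN}
a\|f\|_2^2\le\cE(f)+B_a\|f\|_s^2 .
\end{equation}
If $m=0$ and $n\ge1$, then~\eqref{INEQ.MAIN} holds for all $a>2$, with equality if and only
if $f(x)=C|x\cdot e|^a$ for a constant $C$ and a unit vector $e$.
\end{theorem}

For $a=2$ the inequality would read $2(\|f\|_2^2-\|f\|_1^2)\le\cE(f)$, which is the
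Poincar\'e inequality for the even function $|f|$. Without any symmetry one has Beckner's
inequality~\cite{BECKNER}, that is, $\frac a2(\|f\|_2^2-\|f\|_s^2)\le\cE(f)$. We will see in
Section~\ref{SEC.KAHANE} that $B_a$ is also the best constant independent of $m$ on the cubes
$X_{m,0}$.

\section{Preliminaries for the proof of the main theorem}

\subsection{The Gaussian case}
Here we prove the part of Theorem~\ref{TH.MAIN} in which there are no signs.

\begin{theorem}\label{TH.GAUSS}
Let $a>2$ and $n\ge1$. Then~\eqref{INEQ.MAIN} holds for every even $f\in W(X_{0,n})$.
Equality holds if and only if $f(x)=C|x\cdot e|^a$.
\end{theorem}

It is convenient to put
\begin{equation*}
\sigma=s-1=1-\frac2a\in(0,1),\qquad c=a(a-1).
\end{equation*}
Most of the proof is a study of the Euler--Lagrange equation
\begin{equation}\label{EQ.EL}
Nf=af-cf^\sigma .
\end{equation}

\begin{lemma}\label{LE.SEMINORM}
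Let $f\in W(X_{0,n})$ be an even, non--negative and non--constant weak solution
of~\eqref{EQ.EL}. Then $f\in C^2(\R^n)$, and $f$ is smooth where it is positive. Moreover,
$f^{1/a}$ is a seminorm on $\R^n$, and $\Delta f=cf^\sigma$.
\end{lemma}

\begin{proof}
The right side of~\eqref{EQ.EL} is bounded in modulus by a multiple of $1+f$. Iterating the
interior $L^r$ estimates we get $f\in C^1$. Then $f^\sigma$ is locally H\"older continuous,
and the Schauder estimates show that $f\in C^2(\R^n)$ and that $f$ is smooth in the open set
$\Omega=\{f>0\}$; see~\cite{GT}. A zero of $f$ is a point of minimum, so $\nabla f=0$ and
$\nabla^2f\ge0$ there. By~\eqref{EQ.EL} we also have $\Delta f=0$ at such a point. Hence
\begin{equation}\label{EQ.VANISH}
f=0,\qquad\nabla f=0,\qquad\nabla^2f=0\qquad\text{outside }\Omega .
\end{equation}
Since $Nf\in L^2$, the function $x\cdot\nabla f$ and the second derivatives of $f$ belong to
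$L^2$.

In $\Omega$ consider the linearized operator
\begin{equation*}
\cL=N-a+V,\qquad V=c\sigma f^{\sigma-1}>0 .
\end{equation*}
We first establish the following maximum principle.

\medskip
\noindent$(\ast)$ \emph{Let $h\in L^2$ be continuous in $\R^n$, smooth in $\Omega$, and zero
outside $\Omega$. If $(\cL+2)h\le0$ in $\Omega$, then $h\le0$.}
\medskip

Let $w=f^\sigma$. From~\eqref{EQ.EL} and $a\sigma=a-2$ we obtain, in $\Omega$,
\begin{equation*}
Nw=\sigma f^{\sigma-1}Nf+\sigma(1-\sigma)f^{\sigma-2}|\nabla f|^2
=\Big(a-2-V+\sigma(1-\sigma)\frac{|\nabla f|^2}{f^2}\Big)w .
\end{equation*}
Multiply this by $\varphi^2/w$, where $\varphi$ is Lipschitz with compact support in $\Omega$,
and integrate by parts. The result is
\begin{equation}\label{EQ.GROUND}
\E\big\{|\nabla\varphi|^2+(V+2-a)\varphi^2\big\}
=\E\Big\{w^2\Big|\nabla\frac\varphi w\Big|^2
+\sigma(1-\sigma)\varphi^2\frac{|\nabla f|^2}{f^2}\Big\}.
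\end{equation}

For $\delta>0$ let $h_\delta=(h-\delta)_+$. Choose a smooth $\chi$ with compact support such
that $0\le\chi\le1$, $|\nabla\chi|\le\delta$, and $\chi(x)=1$ for $|x|\le1/\delta$. The set
$\{h\ge\delta\}$ is closed and lies in $\Omega$, so $\varphi=\chi h_\delta$ is admissible
in~\eqref{EQ.GROUND}. For this $\varphi$ the left side of~\eqref{EQ.GROUND} equals
\begin{equation*}
\E\big\{\chi^2h_\delta\,(\cL+2)h+h_\delta^2|\nabla\chi|^2-\delta(V+2-a)\chi^2h_\delta\big\},
\end{equation*}
which is at most $\delta^2\|h\|_2^2+\delta(a-2)\|h\|_1$. Let $\delta\to0$ and apply Fatou's
lemma to the right side of~\eqref{EQ.GROUND}. We find that $\nabla(h/w)=0$ and $\nabla f=0$
in the open set $\{h>0\}$. Thus $f$ and $h$ are constant on each component of this set. As
$h$ is continuous, such a component has no boundary points, so it is the whole of $\R^n$.
Since $f$ is not constant, the set $\{h>0\}$ must be empty. This proves $(\ast)$.

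Let subscripts denote derivatives. Differentiation of~\eqref{EQ.EL} gives $(\cL+1)f_j=0$ in
$\Omega$. Since $N(x_iu)=x_i(N+1)u-2u_i$, it follows that
\begin{equation}\label{EQ.FIELDS}
\cL(x_if_j)=-2f_{ij}.
\end{equation}
In particular $\cL(x\cdot\nabla f)=-2\Delta f$. We also have
$a\cL f=-ac(1-\sigma)f^\sigma=-2cf^\sigma$. Now put
\begin{equation*}
h=x\cdot\nabla f-af=\Delta f-cf^\sigma,
\end{equation*}
where the second equality is~\eqref{EQ.EL}. The preceding formulas say that $\cL h=-2h$.
By~\eqref{EQ.VANISH} we may apply $(\ast)$ to $h$ and to $-h$, and therefore $h=0$. Thus $f$ is
homogeneous of degree $a$, and $\Delta f=cf^\sigma$.

Finally, differentiate~\eqref{EQ.EL} twice in a direction $e$. This gives
\begin{equation*}
(\cL+2)f_{ee}=c\sigma(1-\sigma)f^{\sigma-2}f_e^2\ge0\qquad\text{in }\Omega .
\end{equation*}
Applying $(\ast)$ to $-f_{ee}$, we see that $f$ is convex. Hence $f^{1/a}$ is the Minkowski
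functional of the convex symmetric set $\{f\le1\}$, and so it is a seminorm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH.GAUSS}]
Let $B$ be the supremum of
\begin{equation}\label{EQ.QUOTIENT}
\frac{a\|f\|_2^2-\cE(f)}{\|f\|_s^2}
\end{equation}
over the non--zero even $f\in W(X_{0,n})$. The compactness of the inclusion in $L^2$ yields
$\|f\|_2^2\le\frac1{2a}\cE(f)+C\|f\|_s^2$ with some $C=C(n,a)$. So $B$ is finite, and a
maximizing sequence with $\|f\|_s=1$ is bounded in $W(X_{0,n})$. By compactness and the lower
semicontinuity of $\cE$, the supremum is attained.

Constants give the value $a$ in~\eqref{EQ.QUOTIENT}, and they are not maximizers. Indeed, the
function $H=x_1^2-1$ has $\E H=0$, $\E H^2=2$, $\E H^3=8$ and $\cE(H)=4$. On the whole real
line, $|1+t|^s$ differs from its third Taylor polynomial at $0$ by at most $Ct^4$. For
$f=1+\delta H$ we therefore have
\begin{align*}
a\|f\|_2^2-\cE(f)&=a+(2a-4)\delta^2,\\
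a\|f\|_s^2&=a+(2a-4)\delta^2-\tfrac{16}3\sigma\delta^3+O(\delta^4).
\end{align*}
Taking a small $\delta>0$ we get $B>a$.

The modulus of a maximizer is a maximizer. Let $f\ge0$ be any maximizer, scaled so that
\begin{equation}\label{EQ.SCALE}
B\|f\|_s^{2-s}=c .
\end{equation}
The first variation shows that $f$ satisfies~\eqref{EQ.EL} against even test functions.
Against odd test functions both sides vanish. By Lemma~\ref{LE.SEMINORM}, after a rotation,
$f$ depends only on $x_1,\dots,x_k$ for some $k\ge1$, and $f^{1/a}$ is a norm on $\R^k$ which
is smooth outside the origin. From now on we work in $\R^k$. We are going to show that $k=1$.

Put $Z=\E f^s$. The function $v=x_if_j$ is even and homogeneous of degree $a$, so that
$|v|\le Cf$. The expression $\cE(f+tv)-a\|f+tv\|_2^2+B\|f+tv\|_s^2$ is therefore smooth near
$t=0$, where it has a minimum. Computing its second derivative with the help
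of~\eqref{EQ.SCALE} and $c(2-s)=2(a-1)$, we find
\begin{equation}\label{EQ.SECOND}
\E\big\{|\nabla v|^2+(V-a)v^2\big\}+\frac{2(a-1)}Z\,(\E f^\sigma v)^2\ge0 .
\end{equation}
Since $v\nabla v=O(|x|^{2a-1})$ at the origin, we may integrate by parts in the first term.
By~\eqref{EQ.FIELDS} it equals $-2\E\,x_if_jf_{ij}$. The second term contains the numbers
\begin{equation*}
A_{ij}=\E\,f^\sigma x_if_j=\frac1s\,\E\,(x_ix_j-\delta_{ij})f^s .
\end{equation*}
They form a symmetric matrix, and we choose the orthonormal coordinates in $\R^k$ so that this
matrix is diagonal. Sum~\eqref{EQ.SECOND} over $i$ and use $x\cdot\nabla f_j=(a-1)f_j$.
Together with the Cauchy--Schwarz inequality this gives
\begin{equation*}
Z\,\E f_j^2\le A_{jj}^2\le\E f_j^2\cdot\E\,x_j^2f^{2\sigma},\qquad j=1,\dots,k .
\end{equation*}
No $f_j$ vanishes identically, so we may cancel $\E f_j^2$ and sum over $j$. As $f^{2\sigma}$
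has degree $2a-4$, the first formula in~\eqref{EQ.HOMOGENEOUS} yields
\begin{equation}\label{EQ.UPPER}
kZ\le\E\,|x|^2f^{2\sigma}=(k+2a-4)\,\E f^{2\sigma}.
\end{equation}
On the other hand, $f^s$ has degree $2a-2$, and $\Delta f=cf^\sigma$. The second formula
in~\eqref{EQ.HOMOGENEOUS} yields
\begin{equation*}
(2a-2)Z=\E\big\{sf^\sigma\Delta f+s\sigma f^{\sigma-1}|\nabla f|^2\big\}
>sc\,\E f^{2\sigma}=2(a-1)^2\,\E f^{2\sigma}.
\end{equation*}
Comparing this with~\eqref{EQ.UPPER} we obtain $k(a-1)<k+2a-4$, that is, $(k-2)(a-2)<0$.
Hence $k=1$.

Thus $f=C|x_1|^a$, and $\Delta f=cf^\sigma$ forces $C=1$. Since $as=2a-2$ and $a(2-s)=2$, we
have $\|f\|_s^{2-s}=\gamma_{2a-2}^2$. So~\eqref{EQ.SCALE} says that $B=B_a$. We have also
shown that the modulus of any maximizer has the form $C|x\cdot e|^a$. A Sobolev function with
this modulus has a constant sign on each side of $e^\perp$, and the two signs agree if the
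function is even. Conversely, all functions $C|x\cdot e|^a$ give equality, by invariance under
rotations.
\end{proof}

\begin{remark}
Several ideas in this subsection come from the analysis of singularities. The function
$x\cdot\nabla f-af$ is the usual one in the study of self--similar solutions of semilinear heat
equations~\cite{GK}. Colding and Minicozzi~\cite{CM} classify stable self--shrinkers by means
of the eigenfunctions which dilations and translations produce. The equation
$\Delta f=cf^\sigma$ and the convexity of its global solutions go back to Alt and
Phillips~\cite{AP}.
\end{remark}

\subsection{A theorem on functions of one sign}
Let $\Gamma$ be the cone of non--negative functions on $\{-1,1\}$. We will replace each
$v\in\Gamma$ by the square of an affine function of one Gaussian variable $y$.

Put $T0=0$. Any other element of $\Gamma$ has the form $v(\varepsilon)=\rho(1+t\varepsilon)$
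with $\rho>0$ and $|t|\le1$. Define $u\ge0$, $M$ and $b$ by
\begin{equation*}
t^2=\sqrt2\sinh2u,\qquad M=\cosh u,\qquad b=\frac{\sinh u}{\sqrt2}.
\end{equation*}
Then
\begin{equation}\label{EQ.MB}
M^2=1+2b^2,\qquad4Mb=t^2,\qquad0\le b\le\tfrac14,\qquad1\le M<1.07 .
\end{equation}
We set
\begin{equation}\label{EQ.T}
Tv(y)=\rho\big(\sqrt{M-b}+\operatorname{sgn}(t)\sqrt b\,y\big)^2
=\rho\big(M+Py+b(y^2-1)\big).
\end{equation}
Here $P$ has the sign of $t$, and $P^2=4b(M-b)=t^2-4b^2$. Replacing $\varepsilon$ by
$-\varepsilon$ in $v$ corresponds to replacing $y$ by $-y$ in $Tv$.

\begin{theorem}\label{TH.TWO.POINT}
For all $v,v'\in\Gamma$ we have
\begin{enumerate}
\item $\|Tv\|_2=\|v\|_2$ and $\cE(Tv)=\cE(v)$;
\item $\|Tv-Tv'\|_2\le\|v-v'\|_2$;
\item $\|Tv\|_s\le\|v\|_s$ whenever $3/2\le s<2$.
\end{enumerate}
\end{theorem}

The proof of the third part uses Descartes' rule of signs for real exponents.

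\begin{lemma}[cf.~{\cite[Part V, Chapter 1]{PS}}]\label{LE.DESCARTES}
Let $r_0<\dots<r_l$, and let the real numbers $c_0,\dots,c_l$ be not all zero. The number of
positive zeros of $\sum c_iz^{r_i}$, counted with multiplicity, does not exceed the number of
sign changes in the sequence $c_0,\dots,c_l$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{TH.TWO.POINT}]
(1) We may take $\rho=1$. By~\eqref{EQ.MB} and~\eqref{EQ.T},
\begin{equation*}
\|Tv\|_2^2=M^2+P^2+2b^2=1+t^2=\|v\|_2^2,\qquad\cE(Tv)=P^2+4b^2=t^2=\cE(v).
\end{equation*}

(2) We first show that the curve $t\mapsto T(1+t\varepsilon)$ has speed at most $1$ in $L^2$
for $t\ne0$. By symmetry let $t>0$. Write $S=\sinh2u$, $C=\cosh2u$ and
$\eta=S/(\sqrt2\,C)\in(0,1)$, and let a dot denote the derivative in $u$. Then
\begin{equation*}
\dot t^{\,2}=\frac{\sqrt2\,C^2}S,\qquad\dot M^2+2\dot b^2=C=\eta\,\dot t^{\,2}.
\end{equation*}
Further, $P^2=\sqrt2\,S-(C-1)$. Hence $P\dot P=\sqrt2\,C(1-\eta)$ and
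\begin{equation*}
P^2=\sqrt2\,S-\frac{S^2}{C+1}\ge\sqrt2\,S(1-\eta).
\end{equation*}
It follows that $\dot P^2\le(1-\eta)\dot t^{\,2}$. Thus
$\dot M^2+\dot P^2+2\dot b^2\le\dot t^{\,2}$, which is the claim about the speed.

Let $T'$ be the differential of $T$ at a point $v=\rho(1+t\varepsilon)$ with $0<|t|<1$.
Homogeneity gives $T'v=Tv$. Differentiating $\|Tv\|_2^2=\|v\|_2^2$ we get
$\langle T'v,T'w\rangle=\langle v,w\rangle$ for every function $w$ on $\{-1,1\}$. So $v$ lies
in the kernel of the quadratic form $w\mapsto\|w\|_2^2-\|T'w\|_2^2$. We have just seen that
this form is non--negative at $w=\varepsilon$. Since $v$ and $\varepsilon$ span the space, we
conclude that $\|T'\|\le1$. The map $T$ is continuous on the convex cone $\Gamma$, and (2)
follows by integration along segments.

(3) Take $\rho=1$ again, and by continuity and symmetry assume $0<t<1$. Put
\begin{equation*}
d(r)=\E(Tv)^r-\E v^r .
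\end{equation*}
We know that $d(0)=d(2)=0$ and $d(1)=M-1\ge0$.

We show next that $d(3/2)\le0$. Let $\ell=\sqrt{M-b}+\sqrt b\,y$, and put $A=\E\ell^3$ and
$R=\E v^{3/2}$. Then
\begin{equation}\label{EQ.D}
d(3/2)=A+2\,\E\ell_-^3-R ,
\end{equation}
where $\ell_-=\max(-\ell,0)$. By~\eqref{EQ.MB},
\begin{equation*}
A^2=(M-b)(M+2b)^2=M^3+3M^2b-4b^3=M+3b+2Mb^2+2b^3 .
\end{equation*}
The Taylor coefficients of $(1-z)^{3/2}$ are positive from the quadratic one on. Therefore
\begin{align*}
R^2=\frac{1+3t^2+(1-t^2)^{3/2}}2&\ge1+\frac34t^2+\frac3{16}t^4+\frac1{32}t^6\\
&=1+3Mb+3M^2b^2+2M^3b^3 .
\end{align*}
Since $M-1=2b^2/(M+1)\le b^2$ and $3M^2-2M\ge1$, subtraction gives
\begin{equation*}
R^2-A^2\ge1-M+3b(M-1)+(3M^2-2M)b^2\ge3b(M-1)=\frac{6b^3}{M+1}.
\end{equation*}
In particular $A\le R\le\sqrt2$, and so
\begin{equation}\label{EQ.GAP}
R-A\ge\frac{6b^3}{2.07\cdot2\sqrt2}\ge b^3 .
\end{equation}
Let $\lambda=\sqrt{(M-b)/b}$, so that $\lambda^2\ge3/(4b)\ge3$. The Gaussian density $\phi$
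satisfies $\phi(\lambda+z)\le\phi(\lambda)e^{-\lambda z}$ and
$\phi(\lambda)\le\phi(\sqrt3)<0.09$. Hence
\begin{equation*}
2\,\E\ell_-^3=2b^{3/2}\int_0^\infty z^3\phi(\lambda+z)\,dz
\le\frac{12\,b^{3/2}\phi(\lambda)}{\lambda^4}
\le\frac{64}3\,b^{7/2}\cdot0.09\le0.96\,b^3 .
\end{equation*}
By~\eqref{EQ.D} and~\eqref{EQ.GAP} this proves $d(3/2)\le0$.

Now let $3/2<s<2$. Four linear conditions on five coefficients always have a non--trivial
solution. So there is a non--zero function
\begin{equation*}
\psi(z)=c_0+c_1z+c_2z^{3/2}+c_3z^s+c_4z^2
\end{equation*}
which vanishes together with its derivative at $1-t$ and at $1+t$. By
Lemma~\ref{LE.DESCARTES} its coefficients are non--zero and alternate in sign, these two zeros
are exactly double, and there are no other positive zeros. Normalize $\psi$ by $c_3=-1$. Then
$c_1<0$, the numbers $c_0,c_2,c_4$ are positive, and $\psi\ge0$ on $[0,\infty)$. Since
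$\psi(v)=0$, we obtain
\begin{equation*}
0\le\E\psi(Tv)-\E\psi(v)=c_1d(1)+c_2d(3/2)-d(s)\le-d(s).
\end{equation*}
This proves (3).
\end{proof}

\section{The proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{TH.MAIN}]
The statement about $m=0$ and $n\ge1$ is Theorem~\ref{TH.GAUSS}. It includes the inequality
for constants, and so covers $X_{0,0}$ as well. Let $a\ge4$, so that $3/2\le s<2$. We argue by
induction on the number of signs. Suppose that~\eqref{INEQ.MAIN} holds on $X_{m-1,n}$ for every
$n$, and let $f\in W(X_{m,n})$ be even. Passing to $|f|$, we may assume $f\ge0$.

For $\omega=(\varepsilon_1,\dots,\varepsilon_{m-1},x)\in X_{m-1,n}$ let $f_\omega\in\Gamma$ be
the function of $\varepsilon_m$ obtained by fixing $\omega$. Define a function on $X_{m-1,n+1}$
by
\begin{equation*}
\tilde f(\omega,y)=(Tf_\omega)(y).
\end{equation*}
Since $f_{-\omega}(\varepsilon_m)=f_\omega(-\varepsilon_m)$, the function $\tilde f$ is even.
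Integrating parts (1) and (3) of Theorem~\ref{TH.TWO.POINT} over $\omega$, we obtain
\begin{equation}\label{EQ.NORMS}
\|\tilde f\|_2=\|f\|_2,\qquad\|\tilde f\|_s\le\|f\|_s,\qquad
\E(\partial_y\tilde f)^2=\E(D_mf)^2 .
\end{equation}
Part (2), applied to two points $\omega$ which differ in one sign, gives
\begin{equation*}
\E(D_j\tilde f)^2\le\E(D_jf)^2,\qquad j=1,\dots,m-1 .
\end{equation*}
By the same part, $T$ is a $1$-Lipschitz map of $\Gamma$ into the three--dimensional subspace
of $L^2$ formed by the quadratic polynomials in $y$. Composition with such a map preserves
Sobolev regularity and does not increase the length of any partial derivative. Hence
$\E|\nabla_x\tilde f|^2\le\E|\nabla_xf|^2$.

Altogether, $\tilde f\in W(X_{m-1,n+1})$ and $\cE(\tilde f)\le\cE(f)$. The induction hypothesis
and~\eqref{EQ.NORMS} now give
\begin{equation*}
a\|f\|_2^2=a\|\tilde f\|_2^2\le\cE(\tilde f)+B_a\|\tilde f\|_s^2\le\cE(f)+B_a\|f\|_s^2 .
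\qedhere
\end{equation*}
\end{proof}

\section{On the Kahane inequality}\label{SEC.KAHANE}

\subsection{The best constant}
On the cube put $L=\sum_{j=1}^mD_j$. As in~\cite{LO.STUDIA,KLO}, the only property of the norm
that we use, apart from evenness, is a pointwise inequality for this operator.

\begin{theorem}\label{TH.SUBSOLUTION}
Let $F$ be an even non--negative function on $\{-1,1\}^m$ such that $LF\le F$. Then
\begin{equation*}
\frac{\|F\|_{p+2}}{\gamma_{p+2}}\le\frac{\|F\|_p}{\gamma_p}
\end{equation*}
for every real $p\ge6$.
\end{theorem}

\begin{proof}
Put $q=p+2$ and $a=q/2\ge4$. For $0\le\xi\le\zeta$ the Cauchy--Schwarz inequality gives the
Stroock--Varopoulos bound
\begin{equation*}
(\zeta^a-\xi^a)^2=\Big(a\int_\xi^\zeta z^{a-1}dz\Big)^2
\le\frac{a^2}{2a-1}\,(\zeta^{2a-1}-\xi^{2a-1})(\zeta-\xi).
\end{equation*}
Each $D_j$ is an orthogonal projection. Consequently
\begin{equation*}
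\cE(F^a)\le\frac{a^2}{2a-1}\sum_{j=1}^m\E\,D_j(F^{q-1})\,D_jF
=\frac{a^2}{2a-1}\,\E F^{q-1}LF\le\frac{a^2}{2a-1}\,\|F\|_q^q .
\end{equation*}
Apply Theorem~\ref{TH.MAIN} to $f=F^a$. Here $\|f\|_2^2=\|F\|_q^q$, and
$\|f\|_s^2=\|F\|_p^q$ because $as=p$. We obtain
\begin{equation*}
\frac{a(a-1)}{2a-1}\,\|F\|_q^q\le\frac{a(a-1)}{\gamma_p^2}\,\|F\|_p^q .
\end{equation*}
Since $2a-1=p+1$ and $\gamma_q^q=(p+1)\gamma_p^p$, this is
$\|F\|_q^q\le(\gamma_q/\gamma_p)^q\|F\|_p^q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH.KAHANE}]
Let $Y(\varepsilon)=\sum_{j=1}^m\varepsilon_jy_j$ and $F=\|Y\|$. The function $F$ is even.
We have $\sum_jY(\varepsilon^{(j)})=(m-2)Y(\varepsilon)$, so the triangle inequality gives
$\sum_jF(\varepsilon^{(j)})\ge(m-2)F(\varepsilon)$. This means that $LF\le F$. Applying
Theorem~\ref{TH.SUBSOLUTION} with the exponents $p,p+2,\dots,q-2$, we get
$K_{p,q}\le\gamma_q/\gamma_p$. The opposite inequality is~\eqref{EQ.LOWER}.
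\end{proof}

\begin{corollary}\label{COR.ALL}
For all real $6\le p<q<\infty$,
\begin{equation*}
\frac{\gamma_q}{\gamma_p}\le C_{p,q}\le K_{p,q}\le
\exp\Big\{\frac1{4q(q-2)}\Big\}\,\frac{\gamma_q}{\gamma_p}.
\end{equation*}
\end{corollary}

\begin{proof}
Let $F=\|Y\|$ be normalized by $\|F\|_p=\gamma_p$, and put $\Lambda(r)=\log\E|g|^r$. The series
for the second derivative of $\log\Gamma$ gives
\begin{equation*}
\Lambda''(r)=\sum_{i=0}^\infty\frac1{(r+1+2i)^2}
\le\sum_{i=0}^\infty\frac1{(r+2i)(r+2+2i)}=\frac1{2r}.
\end{equation*}
Choose $r\in\{p,p+2,\dots\}$ with $r\le q\le r+2$. By Theorem~\ref{TH.KAHANE} the convex
function $z\mapsto\log\E F^z$ is at most $\Lambda$ at both ends of $[r,r+2]$. It therefore lies
below the chord of $\Lambda$ over this interval. The chord exceeds $\Lambda$ by at most
$\frac12\max_{[r,r+2]}\Lambda''\le1/(4r)$. Hence $\log\E F^q\le\Lambda(q)+1/(4(q-2))$, which
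is the upper bound.
\end{proof}

\subsection{Remarks}
We close with some comments on the main inequality.

If~\eqref{INEQ.MAIN} held on all cubes with a constant smaller than $B_a$, the proof of
Theorem~\ref{TH.SUBSOLUTION} would contradict~\eqref{EQ.LOWER}. So $B_a$ is optimal on the
cubes.

The step $2$ between the exponents comes from the identity
$N|x|^a=a|x|^a-a(a-1)|x|^{a-2}$ on the line. The plan of combining an energy bound with a sharp
Sobolev type inequality was used for coherent states by Carlen~\cite{CARLEN} and
Bodmann~\cite{BODMANN}.

The condition $a\ge4$, and with it $p\ge6$, enters only through part (3) of
Theorem~\ref{TH.TWO.POINT}. We do not know whether~\eqref{INEQ.MAIN} holds on the cube for
$2<a<4$. If it does, then Theorem~\ref{TH.KAHANE} extends to all $p\ge2$ with the same proof.

Theorem~\ref{TH.GAUSS} also contains a sharp inequality on the sphere. Let $n\ge2$ and $a>2$,
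and let $\varphi$ be an even $C^1$ function on $S^{n-1}$, with the uniform probability measure.
Taking $f(x)=|x|^a\varphi(x/|x|)$ and integrating in polar coordinates, we obtain
\begin{equation*}
a(n+a-2)\,\|\varphi\|_2^2\le\|\nabla\varphi\|_2^2
+\frac{a(a-1)}{\|x_1\|_{2a-2}^2}\,\|\varphi\|_s^2 ,
\end{equation*}
where all norms are taken on the sphere. Equality holds exactly for
$\varphi(x)=C|x\cdot e|^a$.

\end{document}
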